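\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\epsilon}
\newcommand{\co}{\colon\thinspace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Moduli spaces and non-unique fibrations]
{Moduli spaces of almost nonnegative curvature and non-unique fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

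\begin{abstract}
In every dimension $n\ge 7$ we find a closed manifold whose moduli space of metrics with $\sec\cdot\diam^2\ge-\e$ has infinitely many connected components for all small $\e>0$, even in the Gromov--Hausdorff topology. The geometric input is that such a metric singles out an isotopy class of fibrations over a torus, and that this class survives perturbation of the metric. The fibrations are told apart by higher torsion.
\end{abstract}
\maketitle

\section{Introduction}

A metric on a closed manifold $M$ is \emph{$\e$-nonnegatively curved} if $\sec\cdot\diam^2\ge-\e$. The structure theory of these metrics begins with a theorem of Yamaguchi~\cite{Yam91}: if $\e$ is small, then a finite cover of $M$ fibers over a torus of dimension $b_1(M)$. It was developed further by Fukaya--Yamaguchi~\cite{FY} and Kapovitch--Petrunin--Tuschmann~\cite{KPT10}. This paper concerns the corresponding uniqueness problem: up to isometry, can any two $\e$-nonnegatively curved metrics on $M$ be deformed to each other through such metrics?

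For $\e=0$ the answer is known to be negative. Using the invariant of Kreck--Stolz~\cite{KS} and its relatives, closed manifolds whose moduli space of nonnegatively curved metrics has infinitely many components were found in~\cite{KPT05, DKT, DG, Des}. Tuschmann--Wiemeler~\cite{TW} applied the splitting theorem to treat products with tori. For open manifolds Belegradek--Kwasik--Schultz~\cite{BKS}, building on~\cite{KPT05}, proved that the isotopy class of the soul is locally constant in the uniform topology. They then detected components by using surgery to exhibit one manifold as a vector bundle in many ways.

Each of these arguments needs the curvature to have a sign. For $\e>0$ the scalar curvature may be negative, and neither the splitting theorem nor the soul theorem applies. To our knowledge there has been no example where the moduli space of $\e$-nonnegatively curved metrics is disconnected for all small $\e>0$. We show that the strategy of~\cite{BKS} can nevertheless be carried out, with a fibration over a torus playing the role of the soul.

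Let $\M_\e(M)$ be the set of isometry classes of $\e$-nonnegatively curved metrics on $M$. Let $\M_{K,\e}(M)$ be the set of isometry classes of metrics with $\sec\cdot\diam^2\ge-K$ and $\Ric\cdot\diam^2\ge-\e$.

\begin{convention}
Manifolds are smooth and connected, and moduli spaces carry the Gromov--Hausdorff topology.
\end{convention}

This topology is coarser than the quotient of the $C^r$ topology for every $0\le r\le\infty$, so the components that we separate are also separated in all those topologies. Throughout, $L$ denotes the lens space $L(3,1)$.

\begin{thm}\label{thm: main}
Let $M=T^k\times L\times S^{2r}$ with $k\in\{2,3\}$ and $r\ge 1$. If $0<\e\le 10^{-4}$, then $\M_\e(M)$ has infinitely many connected components.
\end{thm}

These manifolds occur in every dimension $\ge 7$. They have nonnegatively curved metrics, yet the components we find contain none. The next theorem makes this precise, adds an example with torsion-free fundamental group, and shows that the components stay apart under a weaker curvature condition.

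\begin{thm}\label{thm: refined}
Let $M$ be as in Theorem~\ref{thm: main}, or let $M=T^4\times S^3\times S^4$.\newline
\textup{(i)} If $0<\e\le 10^{-4}$, then infinitely many components of $\M_\e(M)$ meet $\M_\delta(M)$ for every $\delta>0$ and contain no metric of $\Ric\ge 0$.\newline
\textup{(ii)} For every $K>0$ and all sufficiently small $\e>0$ the same is true of $\M_{K,\e}(M)$.
\end{thm}

To describe the substitute for the soul, let $T_M$ be the quotient of $H_1(M;\R)$ by the image of $H_1(M;\Z)$. We consider smooth maps $M\to T_M$ that induce the identity on first real homology. Roughly, such a map is \emph{almost affine} if it sends shortest paths to curves of almost constant velocity; the definition is in Section~\ref{sec: geom}. Two smooth fiber bundles are called \emph{equivalent} if some diffeomorphism of their total spaces covers a diffeomorphism of their bases.

\begin{thm}\label{thm: geom}
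Let $M$ be a closed $n$-manifold with $k=b_1(M)\ge 1$. Let $\M$ be either $\M_\e(M)$ with $0\le\e\le(22k)^{-2}$, or $\M_{K,\e}(M)$ with $0\le \e\le\e_0$, where $\e_0>0$ depends only on $n,k,K$.\newline
\textup{(i)} Every metric in $\M$ admits an almost affine map $M\to T_M$. Any such map is a smooth fiber bundle, and any two of them differ by an isotopy of $M$.\newline
\textup{(ii)} This isotopy class is unchanged by $C^\infty$-small perturbations of the metric.\newline
\textup{(iii)} The equivalence class of the bundle is locally constant on $\M$.
\end{thm}

When $\sec\ge 0$ and the fiber has finite fundamental group, the fiber lifts to a soul of the maximal free abelian cover of $M$. Thus Theorem~\ref{thm: geom} is a counterpart of~\cite[Theorem 1.5]{BKS}. The existence of some fibration is essentially due to Yamaguchi, who also showed in~\cite{Yam88} that under a two-sided curvature bound one can use the Albanese map. What matters here is uniqueness and stability under a lower bound alone, with no restriction on collapse. For $\M_\e(M)$ the proof is elementary, and its constant is independent of the dimension.

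A first application comes from an example of Milnor, which was used for open manifolds in~\cite[Example 1.10]{BKS}.

\begin{cor}\label{cor: milnor}
The manifold $M=S^1\times L(7,1)\times S^4$ has two metrics of $\sec\ge 0$ that lie in different components of $\M_\e(M)$ whenever $0\le\e\le 22^{-2}$.
\end{cor}

As a by-product, the case $\e=0$ gives a closed manifold whose moduli space of nonnegatively curved metrics is disconnected in the $C^0$ topology, cf.~\cite[Problem 2.5]{BKS}.

In Corollary~\ref{cor: milnor} the fibers are not diffeomorphic. In Theorem~\ref{thm: refined} all bundles have the same base, fiber, and total space, and they are fiber homotopy trivial. We distinguish them by the higher torsion invariants of Bismut--Lott~\cite{BL} and Igusa~\cite{Igu-book, Igu}. Our method needs $b_1>0$, and we do not know what happens for simply-connected manifolds.

{\bf Structure of the paper.} Theorem~\ref{thm: geom} and Corollary~\ref{cor: milnor} are proved in Section~\ref{sec: geom}. Section~\ref{sec: bundles} produces infinite families of bundles over tori with a common total space, and puts metrics on them. In Section~\ref{sec: torsion} we compute their torsion and deduce Theorems~\ref{thm: main} and~\ref{thm: refined}.

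{\bf On topological prerequisites.} We use the sum and product formulas for Whitehead torsion~\cite{Coh}, and normal invariants and the $\pi$-$\pi$ theorem~\cite{Wall}. The properties of higher torsion that we need are listed in Section~\ref{sec: torsion}.

\section{Moduli spaces and fibrations over tori}
\label{sec: geom}

Let $(M,g)$ be closed, let $V=H_1(M;\R)$ have dimension $k\ge1$, and write $T_M=V/\Lambda$. Let $\hat M\to M$ be the covering with deck group $\Lambda$, and let $d$ be its distance function. All geodesics have unit speed.

A function $u$ on $\hat M$ \emph{has periods} $\alpha\in V^*$ if $u(\lambda x)=u(x)+\alpha(\lambda)$ for all $\lambda\in\Lambda$ and $x\in\hat M$. Fix $x\in\hat M$ and set
\[
\norm{\alpha}=\sup_{\lambda\ne0}\frac{|\alpha(\lambda)|}{d(x,\lambda x)}.
\]
Every function with periods $\alpha$ has Lipschitz constant at least $\norm{\alpha}$. In particular $\norm\alpha$ is finite. The bound is attained by
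$y\mapsto\inf_\lambda\big(\alpha(\lambda)+\norm{\alpha}\,d(y,\lambda x)\big)$,
so $\norm\alpha$ does not depend on $x$. We give $V$ the dual norm, which is the usual stable norm. Since $d(x,(j\lambda) x)\le j\,d(x,\lambda x)$, replacing $\lambda$ by large multiples shows that
\begin{equation}\label{eq: stable}
\text{if }\ |\alpha(\lambda)|\le a\,d(x,\lambda x)+b\ \text{ for all }\lambda,\ \text{ then }\norm\alpha\le a.
\end{equation}

Suppose a smooth map $f\co M\to T_M$ induces the identity of $V$. Then $f$ lifts to a $\Lambda$-equivariant map $\hat f\co\hat M\to V$. Define the \emph{defect} of $f$ by
\[
\Delta(f,g)=\max_c\,\norm{(\hat f\circ c)'(\ell)-(\hat f\circ c)'(0)},
\]
where $c\co[0,\ell]\to\hat M$ runs over the minimizing geodesics with $0\le\ell\le3\diam(M)$. We call $f$ \emph{almost affine} if $\Delta(f,g)<\frac13$. The defect is unchanged by rescaling $g$, and it is preserved by isometries, which induce isomorphisms of the tori.

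\begin{lem}\label{lem: unique}
An almost affine map is a smooth fiber bundle. If $f_0,f_1$ are almost affine for the same metric, then $f_1\circ\phi=f_0$ for a diffeomorphism $\phi$ isotopic to the identity.
\end{lem}

\begin{proof}
Scale so that $\diam(M)=1$, and write $\Delta=\Delta(f,g)$. If $\hat f$ is not a submersion at $x$, then $\alpha\circ d\hat f_x=0$ for some $\alpha$ of norm $1$. The derivative of $\alpha\circ\hat f$ along any minimizing geodesic of length $\le3$ issuing from $x$ is then at most $\Delta$ in absolute value. Hence $|\alpha(\mu)|\le3\Delta$ whenever $d(x,\mu x)\le3$.

Given $\lambda$, let $N=\lceil d(x,\lambda x)\rceil$, and choose points $x=x_0,\dots,x_N=\lambda x$ at consecutive distances $\le1$. Choose $\lambda_i\in\Lambda$ with $d(x_i,\lambda_ix)\le1$, where $\lambda_0=0$ and $\lambda_N=\lambda$. Then $|\alpha(\lambda_{i+1}-\lambda_i)|\le 3\Delta$, so $|\alpha(\lambda)|\le3\Delta\,(d(x,\lambda x)+1)$. By~\eqref{eq: stable} we get $1\le3\Delta$, a contradiction. Thus $f$ is a submersion, and hence a fiber bundle.

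The defect is a convex function of $\hat f$, so the maps $f_s$ covered by $(1-s)\hat f_0+s\hat f_1$ are almost affine. Therefore $(x,s)\mapsto(f_s(x),s)$ is a submersion $M\times[0,1]\to T_M\times[0,1]$. The flow of a lift of $\partial/\partial s$ is the required isotopy.
\end{proof}

To construct almost affine maps we use sup- and inf-convolutions, as in Lasry--Lions~\cite{LL}. For $R>0$ and a Lipschitz function $u$ on a complete manifold, set
\begin{equation}\label{eq: conv}
u^+(x)=\max_y\Big(u(y)-\frac{d(x,y)^2}{2R}\Big),\qquad
u^-(x)=\min_y\Big(u(y)+\frac{d(x,y)^2}{2R}\Big).
\end{equation}
Sliding $y$ towards $x$ shows that the extrema are attained with $d(x,y)\le R\operatorname{Lip}(u)$.

Call $v$ \emph{$\kappa$-semiconvex} if $v(c(t))+\kappa t^2/2$ is convex for every geodesic $c$. By Greene--Wu~\cite{GW}, Riemannian convolution approximates such a $v$ on compact sets, uniformly, by smooth functions with $\Hess\ge-\kappa'$, for any given $\kappa'>\kappa$. This smoothing commutes with isometries and with adding constants. So if $v$ is a function on $\hat M$ with periods $\alpha$, the smoothing has the same periods, and the estimates hold on all of $\hat M$.

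\begin{lem}\label{lem: reg}
Suppose $\sec\ge-K$ with $K>0$, and let $u$ be a $1$-Lipschitz function on $\hat M$ with periods $\alpha$. If $\kappa>\sqrt K\coth(\sqrt KR)$, then $u^\pm$ can be uniformly approximated by smooth functions $w^\pm$ with periods $\alpha$ and $\pm\Hess w^\pm\ge-\kappa$.
\end{lem}

\begin{proof}
The functions $u^\pm$ are continuous and have periods $\alpha$. Let $y$ realize $u^+(x)$, so that $d(x,y)\le R$. Then $u(y)-d(\cdot,y)^2/2R$ touches $u^+$ from below at $x$. By Hessian comparison, $\Hess\frac12d(\cdot,y)^2\le\sqrt KR\coth(\sqrt KR)$ at $x$ in the barrier sense. Hence $u^+$ is $\sqrt K\coth(\sqrt KR)$-semiconvex, and so is $-u^-=(-u)^+$. Now smooth.
\end{proof}

\begin{lem}\label{lem: sandwich}
Let $w^\pm$ be smooth functions on $\hat M$ with equal periods, such that $\pm\Hess w^\pm\ge-\kappa$ for some $\kappa>0$. Let $\sigma$ be the oscillation of $w^+-w^-$. Then $\sigma\le\kappa\diam(M)^2$, and along every geodesic $c$
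\[
|(w^+\circ c)'(t)-(w^+\circ c)'(s)|\le\kappa|t-s|+4\sqrt{\kappa\sigma}.
\]
\end{lem}

\begin{proof}
The function $\varphi=w^+-w^-$ descends to $M$, and $\Hess\varphi\ge-2\kappa$. So for any unit vector $v$ at $x$,
\[
\varphi(\exp_xtv)\ge\varphi(x)+t\,d\varphi(v)-\kappa t^2.
\]
Taking $x$ to be a maximum point gives the bound on $\sigma$. Taking $x$ arbitrary and $t=d\varphi(v)/2\kappa$ gives $|d\varphi|\le2\sqrt{\kappa\sigma}$. For $s\le t$, the increment of $(w^+\circ c)'$ over $[s,t]$ is at least $-\kappa(t-s)$. Writing $w^+=w^-+\varphi$, we see that it is at most $\kappa(t-s)+4\sqrt{\kappa\sigma}$.
\end{proof}

We shall combine Lemma~\ref{lem: sandwich} with the following observation.

\begin{rmk}\label{rmk: C1}
Suppose smooth functions $a_i$ converge uniformly on a nondegenerate compact interval, and $|a_i'(t)-a_i'(s)|\le\kappa|t-s|+o(1)$ uniformly in $s,t$. Then $a_i$ converge in $C^1$. Indeed, $a_i'(t)$ differs from a difference quotient at $t$ with step $\rho$ by at most $\kappa|\rho|+o(1)$, so the sequence $a_i'$ is uniformly Cauchy.
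\end{rmk}

\begin{prop}\label{prop: exist}
For $\M$ as in Theorem~\ref{thm: geom}, with a suitable choice of $\e_0$, every metric in $\M$ admits an almost affine map.
\end{prop}

\begin{proof}
Scale so that $\diam(M)=1$. It suffices to find, for each $\alpha$ of norm $1$, a smooth function $w$ with periods $\alpha$ such that
\begin{equation}\label{eq: goal}
|(w\circ c)'(\ell)-(w\circ c)'(0)|<\frac1{3k}
\end{equation}
for all minimizing geodesics $c\co[0,\ell]\to\hat M$ with $\ell\le3$. Indeed, by Auerbach's lemma $V$ has a basis $e_j$ of unit vectors whose dual basis $\alpha_j$ also consists of unit vectors. If $w_j$ corresponds to $\alpha_j$, then $\sum_jw_je_j$ is equivariant and covers an almost affine map.

Let $u$ be a $1$-Lipschitz function with periods $\alpha$. Suppose first that $\sec\ge-(22k)^{-2}$. For large $R$ we can apply Lemma~\ref{lem: reg} with some $\kappa<(21k)^{-1}$. By Lemma~\ref{lem: sandwich} we have $\sigma\le\kappa$, and for $w=w^+$ the left side of~\eqref{eq: goal} is at most $3\kappa+4\kappa<\frac1{3k}$. This settles the case $\M=\M_\e(M)$.

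For the other case, note first that for every $\ell>0$ there is a minimizing geodesic of length $\ell$ along which $u$ increases by $\ell$. Otherwise, by cocompactness, there is $\theta<1$ such that $|u(y)-u(z)|\le\theta\ell$ whenever $d(y,z)=\ell$. This gives $|\alpha(\lambda)|\le\theta\,d(x,\lambda x)+\ell$, contrary to~\eqref{eq: stable}.

If no $\e_0$ works, there are $n$-manifolds $M_i$ of diameter $1$ with $\sec\ge-K$ and $\Ric\ge-1/i$, and classes $\alpha_i$ of norm $1$, for which~\eqref{eq: goal} cannot be achieved. We may assume $K>0$. Let $u_i$ be $1$-Lipschitz with periods $\alpha_i$. Apply Lemma~\ref{lem: reg} with $R=1$ and a fixed $\kappa$ to get $w_i^\pm$ within $1/i$ of $u_i^\pm$.

Choose any points $x_i\in\hat M_i$ and normalize so that $u_i(x_i)=0$. Along a subsequence, $(\hat M_i,x_i)$ converge in the pointed Gromov--Hausdorff sense to a space $X$, and $u_i$ converge to a $1$-Lipschitz function $u_\infty$. The long geodesics found above can be translated so that their midpoints are within distance $1$ of $x_i$. Hence $X$ contains a line on which $u_\infty$ has slope $1$. The splitting theorem of Cheeger--Colding~\cite{CC} says that a limit of $n$-manifolds with $\Ric\ge -1/i$ splits along any line. Thus $X=\R\times Y$, with $u_\infty(s,y_0)=s$ for some $y_0\in Y$. Letting $s\to\pm\infty$ in
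\[
|u_\infty(t,y)-s|\le\sqrt{(t-s)^2+d(y,y_0)^2}
\]
gives $u_\infty(t,y)=t$. The extrema in~\eqref{eq: conv} are attained within distance $1$, so $w_i^\pm$ converge to $t\pm\frac12$. Since the points $x_i$ were arbitrary, $w_i^+-w_i^-\to1$ uniformly. Thus Lemma~\ref{lem: sandwich} applies with $\sigma_i\to0$.

Now let $c_i\co[0,\ell_i]\to\hat M_i$ violate~\eqref{eq: goal} for $w_i^+$, and take $x_i=c_i(0)$. By Lemma~\ref{lem: sandwich} the lengths $\ell_i$ are bounded away from zero. A subsequence of $c_i$ converges to a minimizing geodesic in $\R\times Y$, and $t$ is affine along that geodesic. After linear reparametrization to a common interval, Remark~\ref{rmk: C1} shows that $(w_i^+\circ c_i)'$ converges uniformly to a constant. This contradicts the choice of $c_i$.
\end{proof}

The next proposition takes the place of~\cite[Lemma 2.1]{BKS}. Almost isometric diffeomorphisms $h_i$ are provided by~\cite{Yam91}, but we also need to control their derivatives along geodesics, so we construct them directly.

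\begin{prop}\label{prop: GH}
Let closed $n$-manifolds $(M_i,g_i)$ of $\sec\ge-K$ converge in the Gromov--Hausdorff sense to a closed Riemannian $n$-manifold $(M,g)$, and let $f$ be almost affine for $g$. Then for large $i$ there are diffeomorphisms $h_i\co M_i\to M$ such that $f\circ h_i$ is almost affine for $g_i$, where $T_{M_i}$ is identified with $T_M$ via $h_i$.
\end{prop}

\begin{proof}
Let $u$ be a smooth function on $M$. For small $R$ we have $u=(u^-)^+=(u^+)^-$. To see this, note that $(u^-)^+\le u$ always holds. Given $x$, put $y=\exp_x(R\nabla u)$. The function $u+d(\cdot,y)^2/2R$ is critical at $x$, and for small $R$ it is strictly convex on a convex ball about $y$ that contains $x$ and all its minimum points. So $x$ is its minimum point, whence $(u^-)^+(x)\ge u(x)$. The other identity follows by changing the sign of $u$.

Fix such an $R$, and Gromov--Hausdorff approximations $\psi_i\co M_i\to M$ with errors tending to zero. On $M_i$ define
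\[
v_i^+(x)=\sup_y\Big(u^-(\psi_iy)-\frac{d_i(x,y)^2}{2R}\Big),\qquad
v_i^-(x)=\inf_y\Big(u^+(\psi_iy)+\frac{d_i(x,y)^2}{2R}\Big).
\]
Then $v_i^\pm-u\circ\psi_i\to0$ uniformly. The diameters of $M_i$ are bounded, so by Hessian comparison $\pm v_i^\pm$ are semiconvex with a constant independent of $i$. Smoothing them gives functions $w_i^\pm$ to which Lemma~\ref{lem: sandwich} applies, with zero periods, fixed $\kappa$, and $\sigma_i\to0$.

Do this for each coordinate function of an embedding $M\subset\R^N$. The functions $w_i^+$ define smooth maps $M_i\to\R^N$ uniformly close to $\psi_i$. Composing with a tubular neighborhood retraction gives $h_i\co M_i\to M$. By Lemma~\ref{lem: sandwich} and Remark~\ref{rmk: C1} these maps have the following property.

\smallskip
$(*)$ \emph{If $c_i\co[0,\ell]\to M_i$ are geodesics, then a subsequence of $h_i\circ c_i$ converges in $C^1$ to a $1$-Lipschitz curve in $M$.}
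\smallskip

Let $x_i\in M_i$. Pass to a subsequence so that $h_i(x_i)\to x$ and, using $(*)$, so that in orthonormal frames the differentials of $h_i$ at $x_i$ converge to a linear map $A$ of norm $\le1$. Let $v\in T_xM$ be a unit vector, and let $\rho>0$ be less than the injectivity radius of $M$. Join $x_i$ by minimizing geodesics $c_i$ to points whose images converge to $\exp_x\rho v$. Then $h_i\circ c_i$ converge to $t\mapsto\exp_xtv$, so by $(*)$ the vector $v$ is the image under $A$ of a unit vector. As the dimensions agree, $A$ is an isometry.

Thus the differentials of $h_i$ are uniformly close to isometries, and $h_i$ is a covering for large $i$. A minimizing geodesic between two points of one fiber is short, so it projects to a null-homotopic loop, and the two points coincide. Hence $h_i$ is a diffeomorphism, and $h_i$ and its lift $\hat M_i\to\hat M$ have bi-Lipschitz constants tending to $1$.

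It follows that the stable norms converge, and that the images of minimizing geodesics of bounded length in $\hat M_i$ subconverge, up to deck transformations, to minimizing geodesics in $\hat M$. The convergence is in $C^1$ by $(*)$, applied after extending the geodesics to a common interval. Therefore $\limsup\Delta(f\circ h_i,g_i)\le\Delta(f,g)<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: geom}]
Part (i) is Proposition~\ref{prop: exist} together with Lemma~\ref{lem: unique}. If $g_i\to g$ smoothly, then stable norms and diameters converge, and minimizing geodesics subconverge in $C^1$ to minimizing geodesics. So $\Delta(f,\cdot)$ is upper semicontinuous, and an almost affine map for $g$ remains so for nearby metrics. This gives (ii). A convergent sequence in $\M$ has diameters bounded away from zero, and hence a common lower bound on sectional curvature. So (iii) follows from (i) and Proposition~\ref{prop: GH}.
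\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: milnor}]
By~\cite{Mil} the manifolds $L(7,1)\times S^4$ and $L(7,2)\times S^4$ are h-cobordant and not diffeomorphic. The product of an h-cobordism with $S^1$ has zero torsion, so their products with $S^1$ are diffeomorphic. For each of the two product metrics the projection onto $S^1$ has defect zero. The fibers are not diffeomorphic, and Theorem~\ref{thm: geom}(iii) applies.
\end{proof}

\begin{rmk}\label{rmk: Ric}
If $\Ric\ge0$, then the bundle in Theorem~\ref{thm: geom} becomes trivial over a finite cover of $T_M$, by a classical argument, cf.~\cite{CG}. Harmonic $1$-forms are parallel, so the Albanese map has defect zero and is a flat bundle with holonomy in the isometry group of the fiber. The closure of the holonomy is a compact abelian group, so a finite index subgroup of $\Lambda$ is mapped into a torus. A homomorphism from $\Z^k$ to a torus can be deformed to the trivial one.
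\end{rmk}

\section{Bundles over tori with diffeomorphic total spaces}
\label{sec: bundles}

We first check that bundles with compact structure group do arise in Theorem~\ref{thm: geom}. The metrics are those of Fukaya--Yamaguchi~\cite[Theorem 0.18]{FY}.

\begin{prop}\label{prop: metrics}
Let a compact Lie group $G$ act isometrically on a closed manifold $F$ with $\sec\ge0$ and finite fundamental group. Let $P\to T^k$ be a principal $G$-bundle, and let $p\co E=P\times_GF\to T^k$ be the associated bundle. Then $E$ has a smooth family of metrics $g_t$, $t>0$, such that for each $\delta>0$ and all sufficiently small $t$ the metric $g_t$ is $\delta$-nonnegatively curved and $p$ is almost affine for $g_t$.
\end{prop}

\begin{proof}
Fix a flat metric on $T^k$, a connection on $P$, and a bi-invariant metric $b$ on $G$. Let $P_t$ be $P$ with the connection metric whose fibers are $(G,t^2b)$. The fibers are totally geodesic, and the O'Neill tensor of $P_t\to T^k$ has norm $O(t)$. Consider a plane with an orthonormal basis whose vertical components are $u/t$ and $v/t$, where $u,v$ lie in the Lie algebra, and put $s=|[u,v]|_b$. By O'Neill's formulas its curvature is at least
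\[
\frac{s^2}{4t^2}-Cs-Ct\ \ge\ -C^2t^2-Ct
\]
for $t\le 1$, where $C$ is independent of $t$. Let $g_t$ be the quotient metric on $(P_t\times F)/G$. It has the same lower curvature bound, and its diameter stays bounded as $t\to0$.

Since $\pi_1(F)$ is finite, $p$ identifies $T_E$ with $T^k$. The lift $\hat E\to\R^k$ is a Riemannian submersion with compact fibers. So $d(x,\lambda x)-|\lambda|$ is nonnegative and bounded, and the stable norm is the Euclidean norm. A geodesic in $E$ lifts to a geodesic in $P_t\times F$, so its projection to $T^k$ has acceleration $O(t)$. Hence $\Delta(p,g_t)=O(t)$.
\end{proof}

To make the total spaces diffeomorphic we follow~\cite[Propositions 3.1 and 5.7]{BKS}: we fill in the fiber and apply the $\pi$-$\pi$ theorem.

Let a compact connected Lie group $G$ act smoothly on a compact manifold $W$ with connected boundary $F$, and let $\gamma\in\pi_{j-1}(G)$ with $j\ge2$. Let $X\to S^j$ be the $W$-bundle with clutching function $\gamma$. For $m\ge1$ let $X_m\to T^j$ be its pullback by a map of degree $m$, and let $p_m\co E_m=\partial X_m\to T^j$ be the boundary $F$-bundle.

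\begin{prop}\label{prop: surgery}
Suppose that $\pi_1(F)\to\pi_1(W)$ is an isomorphism, that $j+\dim W\ge6$, and that\newline
\textup{(a)} $\gamma$ has finite order in $\pi_{j-1}$ of the monoid of homotopy self-equivalences of the pair $(W,F)$;\newline
\textup{(b)} the rational Pontryagin classes of $X$ vanish.\newline
Then there is $N\ge1$ such that $E_m$ is diffeomorphic to $T^j\times F$ whenever $N$ divides $m$.
\end{prop}

\begin{proof}
Condition (b) concerns the vertical tangent bundle, so it is inherited by multiples of $\gamma$. We may therefore assume that $\gamma$ is trivial in the group in (a). A null-homotopy gives a fiber homotopy equivalence of pairs
\[
h\co(X,\partial X)\to(S^j\times W,S^j\times F)
\]
which is a smooth bundle trivialization over the lower hemisphere. Its restriction over the upper hemisphere $D$ has a normal invariant relative to $\partial D\times W$, namely an element $\eta$ of the finitely generated abelian group $[\Sigma^jW_+,\mathrm{G/O}]$.

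The map $\mathrm{G/O}\to\mathrm{BSO}$ is a rational equivalence. So modulo torsion $\eta$ is detected by Pontryagin classes in $\tilde H^*(\Sigma^jW_+;\Q)$, and this group injects into $H^*(S^j\times W;\Q)$. These classes compare the Pontryagin classes of $X$ with those of $S^j\times W$. Both vanish by (b), because $W$ is a fiber of $X$. Hence $\eta$ has finite order $N$.

Choose the degree $m$ map $T^j\to S^j$ so that it sends each of $m$ small disjoint disks diffeomorphically onto $D$, preserving orientation, and sends their complement to the lower hemisphere. Pulling back $h$ gives a homotopy equivalence of pairs $h_m\co X_m\to T^j\times W$ that is a diffeomorphism away from the disks. Over a disk both bundles are trivial and $h_m$ is a diffeomorphism on one fiber, so there $h_m$ is homotopic to a diffeomorphism. By the sum formula, $h_m$ and its restriction to the boundary are simple homotopy equivalences.

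Enclosing the $m$ disks in a larger one shows that the normal invariant of $h_m$ is the pullback of $m\eta$ under the collapse $T^j\times W\to\Sigma^jW_+$. It is trivial if $N$ divides $m$, and then $h_m$ is homotopic to a diffeomorphism by the $\pi$-$\pi$ theorem. Restrict this diffeomorphism to the boundary.
\end{proof}

\begin{ex}\label{ex: lens}
Let $j=2$ and $W=L\times D^{2r+1}$ with $r\ge1$, so that $F=L\times S^{2r}$. Let $G=S^1$ act on $L$ as the group of the principal bundle $L\to S^2$, and trivially on the disk. Let $\gamma$ generate $\pi_1(G)$. The groups $H^s(L;\pi_{s+1}(L))$ are all finite, so by obstruction theory the identity component of the space of self-maps of $L$ has finite fundamental group. This gives (a). The rational cohomology of $X$ vanishes outside degrees $0,2,3,5$, which gives (b).

Dividing the fiber by $G$ exhibits $E_m$ as a principal circle bundle
\[
q_m\co E_m\to T^2\times S^2\times S^{2r},
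\]
whose Euler class evaluates to $\pm m$ on the factor $T^2$. A fiber of $q_m$ generates $\pi_1(F)=\Z_3$.
\end{ex}

\begin{ex}\label{ex: spheres}
Let $j=4$ and $W=S^3\times D^5$, so that $F=S^3\times S^4$. Let $G=SO_3\times SO_3$ act through the standard inclusion into $SO_4\times SO_5$. Let $\gamma=(\iota,-\iota)$, where $\iota$ generates $\pi_3(SO_3)$. The action of $SO_3$ on $S^3$ has a fixed point, and $\pi_3(\Omega^3S^3)=\pi_6(S^3)$ is finite. The action on $(D^5,S^4)$ is obtained from it by suspension and coning. This gives (a). The tangent bundle of $X$ is stably the pullback of the bundle over $S^4$ with clutching function $\iota-\iota=0$, which gives (b).

Here $E_m$ is the fiber product $S(\xi_m)\times_{T^4}S(\xi'_m)$ of linear sphere bundles with fibers $S^3$ and $S^4$, and $p_1(\xi_m)$ evaluates to $\pm4m$ on $T^4$.
\end{ex}

The cancellation in Example~\ref{ex: spheres} is the one that produces infinitely many souls in~\cite[Section 3]{BKS}. It also underlies Hatcher's construction of exotic disk bundles, whose higher torsion is computed in~\cite{Igu-book}.

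\section{Higher torsion and disconnectedness of moduli spaces}
\label{sec: torsion}

We use two versions of higher torsion. In both, $p\co E\to B$ is a smooth fiber bundle of closed manifolds.

Suppose the fiber is odd-dimensional, and $\mathcal F$ is a flat unitary line bundle on $E$ whose restriction to the fiber has zero cohomology. Then the analytic torsion form of Bismut--Lott is closed, and its cohomology class is independent of the auxiliary metrics and horizontal distribution~\cite[Corollary 3.25]{BL}. Let $\mathcal T(p,\mathcal F)\in H^2(B;\R)$ be the component of degree two. It is natural under pullback. The form is defined locally over $B$, so it is unchanged if $\mathcal F$ is tensored with a flat unitary line bundle pulled back from $B$. In particular $\mathcal T(p,\mathcal F)=0$ when $p$ is trivial. We need two formulas.

\smallskip
(T1) \cite[Corollary 4.14]{BL} If $p$ is a principal circle bundle with Euler class $e$, and the holonomy of $\mathcal F$ along the fiber is a root of unity $\zeta\ne1$, then
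\[
\mathcal T(p,\mathcal F)=c_0\cdot\operatorname{Im}\Big(\sum_{l\ge1}\frac{\zeta^l}{l^2}\Big)\cdot e,
\]
where $c_0\ne0$ is a universal constant.

(T2) Suppose $p$ is the composition of a bundle $q\co E\to B\times Y$ with the projection to $B$, where $Y$ is closed, oriented and even-dimensional. If $\mathcal F$ has zero cohomology on the fibers of $q$, then
\[
\mathcal T(p,\mathcal F)=\chi(Y)\,\mathcal T(q,\mathcal F)|_{B\times\{y\}}.
\]
This is a special case of Ma's composition formula~\cite{Ma}. Because $\mathcal F$ is unitary and acyclic on the fibers of $q$, the only surviving term in that formula is the integral over $Y$ of the Euler form times the torsion form of $q$.
\smallskip

Suppose instead that the fiber is oriented and $\pi_1(B)$ acts trivially on its rational homology. Then the higher Franz--Reidemeister torsion $\tau(E)\in H^4(B;\R)$ is defined. It is natural under pullback, and hence vanishes for trivial bundles.

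\smallskip
(T3) \cite{Igu} If $\xi$ is an oriented vector bundle of rank $l+1$ over $B$, then $\tau(S(\xi))=\pm c_1\,p_1(\xi)$ for a universal constant $c_1\ne0$. If $E\to B$ has fiber $Z$, then by the transfer axiom
\[
\tau(S(\xi)\times_BE)=\chi(S^l)\,\tau(E)+\chi(Z)\,\tau(S(\xi)).
\]

Higher torsion of bundles with compact structure group has been computed in much greater generality, see~\cite{Bun, Igu-book}. The cases we need follow at once from (T1)--(T3).

\begin{prop}\label{prop: torsion}
Let $p_m$ be the bundles of Example~\ref{ex: lens}, or their pullbacks under the projection $T^3\to T^2$, or the bundles of Example~\ref{ex: spheres}. Let $m$ run over the positive multiples of the integer $N$ of Proposition~\ref{prop: surgery}. Then the bundles $p_m$ are pairwise inequivalent, and none of them becomes trivial over a finite cover of the base.
\end{prop}

\begin{proof}
Let $x\in H^j(T^k;\Z)$ be the pullback of a generator of $H^j(T^j;\Z)$ to the base $T^k$. It is a primitive class.

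In the first two cases the fundamental group of the total space is $\Z^k\times\Z_3$, and its torsion subgroup is $\pi_1(F)$. So there are flat unitary line bundles that are nontrivial on the fiber. Let $\mathcal F$ be any of them. Its holonomy along the fibers of $q_m$ is $\zeta=e^{\pm2\pi i/3}$, so it is acyclic on these circles and on $F$. We have
\[
\operatorname{Im}\sum_{l\ge1}\frac{\zeta^l}{l^2}=\pm\frac{\sqrt3}2\Big(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\Big)\ne0.
\]
Since $\chi(S^2\times S^{2r})=4$, formulas (T1) and (T2) give $\mathcal T(p_m,\mathcal F)=\pm c\,m\,x$, where $c>0$ depends on neither $m$ nor $\mathcal F$.

In the third case $\chi(S^3)=0$ and $\chi(S^4)=2$. So (T3) gives $\tau(E_m)=2\tau(S(\xi_m))=\pm c\,m\,x$, for another constant $c>0$.

Now consider an equivalence between $p_m$ and $p_{m'}$ that covers a diffeomorphism $\phi$ of the base. It preserves torsion. In the first two cases we use here that it pulls back a flat unitary line bundle that is nontrivial on the fiber to another such bundle. Hence $mx=\pm m'\phi^*x$. Both $x$ and $\phi^*x$ are primitive, so $m=m'$.

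Finally, a finite covering is injective on real cohomology, so the torsion remains nonzero over every finite cover of the base.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: refined}]
It suffices to prove Theorem~\ref{thm: refined}. Let $\M$ be the moduli space in question. Since $k=b_1(M)\le4$ we have $10^{-4}<(22k)^{-2}$, so Theorem~\ref{thm: geom} applies to $\M$ in both parts of the theorem.

Let $p_m$ be the bundles of Proposition~\ref{prop: torsion} with the appropriate base and fiber. By Proposition~\ref{prop: surgery} we may identify all their total spaces with $M$. Give the fiber the product of round metrics, which is $G$-invariant, and let $g_{m,t}$ be the metrics of Proposition~\ref{prop: metrics}. For each $m$ there is $t_m>0$ such that for $0<t\le t_m$ the metric $g_{m,t}$ lies in $\M$ and $p_m$ is almost affine for it. This path lies in a single component $\mathfrak C_m$ of $\M$, and $\mathfrak C_m$ meets $\M_\delta(M)$ for every $\delta>0$.

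By Theorem~\ref{thm: geom}(iii), the bundle associated with any metric in $\mathfrak C_m$ is equivalent to $p_m$. Proposition~\ref{prop: torsion} now shows that the components $\mathfrak C_m$ are pairwise distinct. Together with Remark~\ref{rmk: Ric} it also shows that they contain no metric of $\Ric\ge0$.
\end{proof}

The argument leaves the following questions open.

\begin{prob}
Is there a closed simply-connected manifold $M$ such that $\M_\e(M)$ is disconnected for all small $\e>0$?
\end{prob}

\begin{prob}
Does Theorem~\ref{thm: refined}\textup{(ii)} hold without any lower bound on sectional curvature?
\end{prob}

\end{document}
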